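\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Averages of traces of random unitary matrices beyond the one-swap range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendel et al.\ evaluated general averages of traces over $U(N)$ of degree $D<2N+2$ from the zero- and one-swap terms of the Ratios Theorem. We give every swap term in closed form, which removes this restriction. We then find the size of the averages in any degree. If the exponents are at most $m=o(N/\log N)$, the traces have the moments of independent Gaussians cut off where a trigonometric polynomial stops being non-negative, up to an explicit error. We also locate the degree at which the Diaconis--Shahshahani formula ceases to hold asymptotically. It is $N^2/4m$ for fixed $m$, it is $N^2/(4\log m)$ for growing $m=o(N/\log N)$, and it is of order $N^{4/3}$ for $m=N$.
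\end{abstract}
\maketitle

\section{Introduction}

Diaconis and Shahshahani \cite{DS} (see also \cite{DE}) discovered that the low moments of the traces of a Haar distributed unitary matrix are exactly Gaussian. Let $\alpha=(\alpha_1,\dots,\alpha_K)$ and $\beta=(\beta_1,\dots,\beta_L)$ be lists of positive integers, in which $j$ occurs $a_j$ and $b_j$ times respectively. Put $|\alpha|=\sum_i\alpha_i$, $z_\alpha=\prod_j j^{a_j}a_j!$ and
\[
M_N(\alpha,\beta)=\int_{U(N)}\prod_{i=1}^K\Tr\big((U^\dagger)^{\alpha_i}\big)\prod_{j=1}^L\Tr\big(U^{\beta_j}\big)\,dU .
\]
This vanishes unless $|\alpha|=|\beta|$, and we call the common value the degree, $D$. Their theorem says that for $D\le N$,
\begin{equation}\label{eq:DS}
M_N(\alpha,\beta)=\delta_{\mathbf{ab}}\,z_\alpha .
\end{equation}

Bendel, Cahill, Conrey, Harrison Barraclough, Irfan, Snaith and Tyulenev \cite{B+} recently used the Ratios Theorem to split $M_N$ into ``$\ell$-swap'' terms. They computed the terms with $\ell=0,1$, which gives $M_N$ for $D<2N+2$ \cite[Theorem 7.1]{B+}, and the term with $\ell=2$ in the case of four traces.

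Several exact expressions hold in every degree. Soshnikov \cite{So} (see also \cite{SW}) found the joint cumulants. Irfan \cite{Ir} gave a finite sum of determinants, and also an expansion in ``correction bands'', of which the $\ell$th vanishes when $D<\ell(N+\ell)$. All of these are signed sums with heavy cancellation, and they do not show how large $M_N$ is when the number of traces grows with $N$.

That question is understood for a single fixed power of $U$. Rains \cite{Ra98} showed that $\int|\Tr U|^{2a}dU$ counts the permutations of $a$ letters with no increasing subsequence longer than $N$. By the work of Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}, it therefore stays close to $a!$ until $a$ reaches $N^2/4$. Baik, Deift and Johansson \cite{BDJ} described the transition, and Borodin \cite{Bo} treated the coloured permutations that correspond to $\Tr(U^j)$. For several powers there are strong Gaussian approximations in total variation \cite{Jo,JL}. These do not reach moments of degree comparable to $N^2$, which for bounded exponents come from events of probability $e^{-cN^2}$.

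Here we first compute all the swap terms, and then determine the behaviour of mixed averages of high degree. The second step rests on a simple picture. The traces are the Fourier coefficients of the eigenvalue density, which cannot be negative, and to leading order this is the only way in which they differ from independent Gaussians. The picture is a familiar heuristic for unitary matrix models \cite{GW,Ah}. We prove it as an inequality that holds for all polynomials in the first $m$ traces at once, whatever their degree.

There are three main results. Theorem \ref{thm:swap} extends \cite[Theorem 7.1]{B+} to any number of swaps, and shows that the swap terms are Irfan's bands. Theorem \ref{thm:main} is the comparison with cut-off Gaussians. Theorem \ref{thm:range} gives the sharp range of degrees in which \eqref{eq:DS} holds asymptotically, according to the size of the largest exponent. To our knowledge the last two are new as soon as more than one power of $U$ is involved.

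\section{Ratios Theorem and Schur functions}

Let $\Lambda_U(s)=\det(1-sU^\dagger)$, and let $\cK$ and $\cL$ be disjoint sets indexing the entries of $\alpha$ and $\beta$. For $A_i,B_j$ in the unit disc,
\begin{equation}\label{eq:gen}
\int_{U(N)}\prod_{i\in\cK}\Big(-A_i\frac{\Lambda_U'}{\Lambda_U}(A_i)\Big)\prod_{j\in\cL}\Big(-B_j\frac{\Lambda_{U^\dagger}'}{\Lambda_{U^\dagger}}(B_j)\Big)dU=\sum_{\alpha,\beta}M_N(\alpha,\beta)A^\alpha B^\beta .
\end{equation}
The following is \cite[Theorem 3.3]{CS}, quoted as \cite[Theorem 2.1]{B+}. We use multiplicative variables and have rewritten the prefactor by Cauchy's determinant.

\begin{theorem}[Conrey and Snaith]\label{thm:CS}
The average \eqref{eq:gen} equals $\sum_{\ell\ge0}J_\ell$, where
\[
J_\ell=(-1)^\ell\sum_{\substack{S\subseteq\cK,\ T\subseteq\cL\\|S|=|T|=\ell}}\Gamma_{S,T}\sum_{\pi}\prod_{W\in\pi}H_{S,T}(W),\qquad
\Gamma_{S,T}=\prod_{s\in S}A_s^{N+1}\prod_{t\in T}B_t^{N+1}\det_{S\times T}\Big(\frac1{1-A_sB_t}\Big)^2 .
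\]
Here $\pi$ runs over partitions of $(\cK\setminus S)\cup(\cL\setminus T)$ into singletons and pairs $\{i,j\}$ with $i\in\cK$, $j\in\cL$, and
\[
H_{S,T}(\{i,j\})=\frac{A_iB_j}{(1-A_iB_j)^2},\qquad
H_{S,T}(\{i\})=\sum_{t\in T}\frac{A_iB_t}{1-A_iB_t}-\sum_{s\in S}\frac{A_i}{A_s-A_i}.
\]
The value $H_{S,T}(\{j\})$ is obtained by exchanging $(A,S)$ with $(B,T)$.
\end{theorem}

As in \cite{B+}, the \emph{$\ell$-swap term} $\cS_\ell(\alpha,\beta)$ is the coefficient of $A^\alpha B^\beta$ when $J_\ell$ is expanded in the region where the $|A_i|$, and also the $|B_j|$, are strictly decreasing.

We take the basic facts on symmetric functions from \cite[Chapter I]{Mac}. Let $Z_1,Z_2,\dots$ be independent rotation-invariant complex Gaussians with $\E|Z_j|^2=j$. For polynomials $f,g$ in variables $p_1,p_2,\dots$ put $\langle f,g\rangle=\E f(Z)\overline{g(Z)}$, with norm $\|\cdot\|$. The monomials $p_\alpha=\prod_ip_{\alpha_i}$ are orthogonal, with $\|p_\alpha\|^2=z_\alpha$. The Schur functions $s_\lambda$ are orthonormal, and $p_\alpha=\sum_\lambda\chi^\lambda_\alpha s_\lambda$, where $\chi^\lambda$ is a character of the symmetric group.

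Write $f(U)$ for the value of $f$ at $p_j=\Tr(U^j)$. Orthogonality of the characters of $U(N)$ gives
\begin{equation}\label{eq:Pi}
\int_{U(N)}f(U)\overline{g(U)}\,dU=\langle\Pi f,g\rangle,
\end{equation}
where $\Pi$ is the orthogonal projection onto the span of the $s_\lambda$ with at most $N$ rows. With $\lambda'$ the conjugate partition, let
\[
d_n(\lambda)=\#\{i\ge1:\lambda_i'-i\ge n\}\qquad(n\in\mathbb Z).
\]
Then $\lambda$ has at most $N$ rows exactly when $d_N(\lambda)=0$.

We also need the correlation functions of the Schur measure \cite[Theorems 1 and 2]{Ok}. Below, $s_\mu(x)$ is the value of $s_\mu$ at $p_j=x_j$.

\begin{theorem}[Okounkov]\label{thm:Ok}
Let $x,y$ be exponentially decaying complex sequences. Put $C(x,y)=\exp\sum_jx_jy_j/j$ and
\[
\phi(w)=\exp\sum_{j\ge1}\frac{x_jw^j-y_jw^{-j}}j=\sum_{n}\phi_nw^n,\qquad\frac1{\phi(w)}=\sum_n\psi_nw^{-n},\qquad
\mathsf K(n,n')=\sum_{k\ge1}\phi_{n+k}\psi_{n'+k}.
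\]
Then for every finite $X\subset\mathbb Z$,
\[
\sum_{\mu:\ X\subset\{\mu_i-i\,:\,i\ge1\}}s_\mu(x)s_\mu(y)=C(x,y)\det_{n,n'\in X}\mathsf K(n,n').
\]
\end{theorem}

All sums of this kind below converge absolutely and locally uniformly, by the Cauchy identity $\sum_\mu q^{|\mu|}|s_\mu(x)|^2=\exp\sum_jq^j|x_j|^2/j$ with a suitable $q>1$.

\section{Averages of traces with any number of swaps}

For $V\subseteq\cK\cup\cL$ let $e(V)=\sum_{i\in V\cap\cK}\alpha_i-\sum_{j\in V\cap\cL}\beta_j$. Call a non-empty set $W$ \emph{balanced} if $e(W)=0$. For balanced $W$, let $c_0(W)=\beta_j$ if $W$ is a pair $\{i,j\}$, and $c_0(W)=0$ otherwise. For $r\ge1$ let
\begin{equation}\label{eq:cr}
c_r(W)=-\frac1r\sum_{W=V_1\sqcup\dots\sqcup V_{2r}}(-1)^{|\cK\cap V_{\rm odd}|+|\cL\cap V_{\rm even}|}\Big(\min_{k\ \rm odd}h_k-\max_{k\ \rm even}h_k-N\Big)_+ .
\end{equation}
The sum is over ordered decompositions of $W$, and $h_k=e(V_1)+\dots+e(V_k)$ for $1\le k\le2r$. The sets $V_{\rm odd}$ and $V_{\rm even}$ are the unions of the $V_k$ with $k$ odd and even, and $(x)_+=\max(x,0)$.

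\begin{theorem}\label{thm:swap}
For all $N\ge1$ and all $\alpha,\beta$ with $|\alpha|=|\beta|=D$, we have $M_N(\alpha,\beta)=\sum_{\ell(N+\ell)\le D}\cS_\ell(\alpha,\beta)$, where
\begin{align}
\cS_\ell(\alpha,\beta)&=(-1)^\ell\sum_{\lambda\vdash D}\binom{d_N(\lambda)}{\ell}\chi^\lambda_\alpha\chi^\lambda_\beta\label{eq:band}\\
&=\sum_{\pi}\ \sum_{\substack{r_W\ge0\ (W\in\pi)\\\sum r_W=\ell}}\ \prod_{W\in\pi}c_{r_W}(W),\label{eq:closed}
\end{align}
and $\pi$ runs over the partitions of $\cK\cup\cL$ into balanced sets.
\end{theorem}

The expansion of $M_N$ into the sums \eqref{eq:band}, with the cut-off $\ell(N+\ell)\le D$, is Irfan's \cite{Ir}. The idea of matching swap terms with the terms of a Fredholm determinant of Borodin--Okounkov type \cite{BO} is due to Basor and Conrey \cite{BC}. What we add is the closed form \eqref{eq:closed}, which sorts Soshnikov's cumulants by the number of swaps.

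\subsection{Proof of Theorem \ref{thm:swap}}
Let $G_\ell=\sum_\lambda\binom{d_N(\lambda)}\ell s_{\lambda'}(x)s_{\lambda'}(y)$, and let $\mathsf K_N$ be the restriction of $\mathsf K$ to $n,n'\ge N$. Summing Theorem \ref{thm:Ok} over the $\ell$-element subsets of $\{N,N+1,\dots\}$ gives, as power series in $\zeta$,
\begin{equation}\label{eq:fred}
\sum_{\ell\ge0}(-\zeta)^\ell G_\ell=C(x,y)\det(1-\zeta\mathsf K_N)=C(x,y)\exp\Big(-\sum_{r\ge1}\frac{\zeta^r}r\Tr\mathsf K_N^r\Big).
\end{equation}

First take $x_k=\sum_i(A_i^k-\tilde A_i^k)$ and $y_k=\sum_j(B_j^k-\tilde B_j^k)$, for generic points of the unit disc. Then
\[
\phi(w)=\prod_i\frac{1-\tilde A_iw}{1-A_iw}\prod_j\frac{1-B_j/w}{1-\tilde B_j/w},\qquad
C(x,y)=\prod_{i,j}\frac{(1-A_i\tilde B_j)(1-\tilde A_iB_j)}{(1-A_iB_j)(1-\tilde A_i\tilde B_j)} .
\]
By partial fractions, $\phi_n=\sum_s\xi_sA_s^n$ and $\psi_n=\sum_t\xi_t'B_t^n$ for $n\ge1$, where
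\[
\xi_s=\Big(1-\frac{\tilde A_s}{A_s}\Big)\prod_{i\ne s}\frac{A_s-\tilde A_i}{A_s-A_i}\prod_j\frac{1-A_sB_j}{1-A_s\tilde B_j}
\]
and $\xi'_t$ is the same with the letters $A$ and $B$ exchanged. Hence $\mathsf K_N(n,n')=\sum_{s,t}\xi_s\xi_t'A_s^{n+1}B_t^{n'+1}/(1-A_sB_t)$, and the Cauchy--Binet formula gives
\[
G_\ell=\sum_{|S|=|T|=\ell}\Gamma_{S,T}\,C(x,y)\prod_{s\in S}\xi_s\prod_{t\in T}\xi'_t .
\]

Apply $\prod_i\tilde A_i\partial_{\tilde A_i}\prod_j\tilde B_j\partial_{\tilde B_j}$ and set $\tilde A=A$, $\tilde B=B$. The $2\ell$ factors $1-\tilde A_s/A_s$ and $1-\tilde B_t/B_t$ vanish there. Each must therefore receive the derivative in its own variable, and together they contribute $(-1)^{2\ell}=1$. The rest of $C\prod\xi_s\prod\xi'_t$ has value $1$. In the remaining variables, the first derivatives of its logarithm are $H_{S,T}(\{i\})$ and $H_{S,T}(\{j\})$. The mixed derivative in $\tilde A_i,\tilde B_j$ is $H_{S,T}(\{i,j\})$, and all other derivatives in distinct variables vanish. So the operation sends $(-1)^\ell G_\ell$ to $J_\ell$.

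By the chain rule, the derivatives in $\tilde A$ send $s_{\lambda'}(x)$ to
\[
\sum_\alpha A^\alpha\prod_i(-\alpha_i\partial_{x_{\alpha_i}})s_{\lambda'}\Big|_{x=0}=\sum_\alpha A^\alpha(-1)^K\chi^{\lambda'}_\alpha=(-1)^{|\lambda|}\sum_\alpha A^\alpha\chi^\lambda_\alpha ,
\]
and likewise for $y$. This proves \eqref{eq:band}. If $d_N(\lambda)\ge\ell$, then $\lambda$ has $\ell$ columns of length at least $N+\ell$, which gives the cut-off.

The last display also shows that $\cS_\ell$ is the coefficient of $\prod_{i\in\cK\cup\cL}u_i$ in $(-1)^\ell G_\ell$ when $x_k=-k\sum_{\alpha_i=k}u_i$ and $y_k=-k\sum_{\beta_j=k}u_j$. Write $u^V=\prod_{i\in V}u_i$. Modulo the squares $u_i^2$ we have $\log C=\sum_Wc_0(W)u^W$ and
\[
\phi(w)=\sum_V(-1)^{|V\cap\cK|}u^Vw^{e(V)},\qquad\frac1{\phi(w)}=\sum_V(-1)^{|V\cap\cL|}u^Vw^{e(V)} .
\]
Now $\Tr\mathsf K_N^r$ is the sum of $\prod_{a=1}^r\phi_{n_a+k_a}\psi_{n_{a+1}+k_a}$ over $n_a\ge N$ and $k_a\ge1$, with $n_{r+1}=n_1$. A decomposition $(V_1,\dots,V_{2r})$ of $W$ contributes its sign to the coefficient of $u^W$ once for each solution of
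\[
e(V_{2a-1})=n_a+k_a,\qquad e(V_{2a})=-n_{a+1}-k_a\qquad(1\le a\le r).
\]
These equations say that $e(W)=0$, $k_a=h_{2a-1}-n_1$ and $n_{a+1}=n_1-h_{2a}$. The solutions thus correspond to the integers $n_1$ with $N+\max_{k\ \rm even}h_k\le n_1<\min_{k\ \rm odd}h_k$. It follows that \eqref{eq:fred} equals $\exp\sum_{W}\sum_{r\ge0}\zeta^rc_r(W)u^W$, with $W$ balanced. Expanding the exponential gives \eqref{eq:closed}. \qed

\subsection{One- and two-swap terms}
For $\ell=1$, all blocks of $\pi$ but one are pairs with $r_W=0$. Writing $V_2=S\cup T$ in the remaining block recovers \cite[Theorem 7.1]{B+}.

For $\ell=2$ and $K=L=2$, a non-zero term of $c_2$ needs an $\alpha$ in each of $V_1,V_3$ and a $\beta$ in each of $V_2,V_4$. The four such terms are equal, so the case analysis in \cite[Theorem 6.1]{B+} can be replaced by
\[
\cS_2=\big(\one_{\alpha_1=\beta_1}+\one_{\alpha_1=\beta_2}\big)(\beta_1-N)_+(\beta_2-N)_+-2\big(\min\{\alpha_1,\alpha_2,\beta_1,\beta_2\}-N\big)_+ .
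\]

The one-swap term remains useful long after it stops being the whole correction. For a polynomial $f$ put
\[
g_f(n)=\sum_\lambda d_n(\lambda)\,|\langle f,s_\lambda\rangle|^2 .
\]
By \eqref{eq:band}, $g_{p_\alpha}(N)=-\cS_1(\alpha,\alpha)$, and in general
\begin{equation}\label{eq:markov}
\|(1-\Pi)f\|^2\le g_f(N).
\end{equation}
The next lemma is a form of a standard vertex operator identity; compare \cite{Ok}.

\begin{lemma}\label{lem:one}
Let $s>0$, $q=e^s$, $\sigma_j=2\sinh(js/2)$ and $v_j(\theta)=\sigma_je^{ij\theta}$. Put $I_f(q)=\int_0^{2\pi}\|f(p-v(\theta))\|^2\frac{d\theta}{2\pi}$. Then
\[
\sum_{n\in\mathbb Z}q^ng_f(n)=\frac{q\,I_f(q)}{(q-1)^2}\qquad\text{and}\qquad g_f(n)\le\frac{e^{-sn}}sI_f(q).
\]
\end{lemma}

\begin{proof}
Let $\omega(\lambda)=\sum_{i\ge1}q^{\lambda'_i-i}$. Then $\sum_nq^nd_n(\lambda)=q\omega(\lambda)/(q-1)$ and $d_n(\lambda)\le q^{-n}\omega(\lambda)$. So it is enough to show that
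\begin{equation}\label{eq:omega}
\sum_\lambda\omega(\lambda)\langle f,s_\lambda\rangle\overline{\langle g,s_\lambda\rangle}=\frac1{q-1}\int_0^{2\pi}\big\langle f(p-v(\theta)),g(p-v(\theta))\big\rangle\frac{d\theta}{2\pi}.
\end{equation}
For finitely supported $x$ let $f_x=\exp(-\sum_jx_jp_j/j)=\sum_\lambda(-1)^{|\lambda|}s_{\lambda'}(x)s_\lambda$. Take $f=f_x$ and $g=f_{\bar y}$. By Theorem \ref{thm:Ok} with $|X|=1$, the left side of \eqref{eq:omega} is
\[
C(x,y)\sum_nq^n\mathsf K(n,n)=\frac{C(x,y)}{q-1}\sum_nq^n\phi_n\psi_n=\frac{C(x,y)}{q-1}\int_0^{2\pi}\frac{\phi(q^{1/2}e^{i\theta})}{\phi(q^{-1/2}e^{i\theta})}\frac{d\theta}{2\pi}.
\]
The integrand is $\exp\sum_j\sigma_j(x_je^{ij\theta}+y_je^{-ij\theta})/j$. Since $f_x(p-v)=f_x(p)\exp\sum_jx_jv_j/j$ and $\langle f_x,f_{\bar y}\rangle=C(x,y)$, this agrees with the right side. Comparing Taylor coefficients in $x$ and $y$ gives \eqref{eq:omega} for monomials, and hence for polynomials.
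\end{proof}

\section{Averages of traces of unrestricted degree}

Fix $m\ge1$, and from now on write $Z=(Z_1,\dots,Z_m)$. Define
\[
F(\theta)=2\re\sum_{j=1}^mZ_je^{-ij\theta},\qquad R=R(Z)=-\min_\theta F(\theta),
\]
so that $0\le R\le\|F\|_\infty$. The function $N+F$ is a Gaussian model for the Fourier series of the eigenvalue density, and $R\le N$ is the event that it is non-negative. For $0<\eps\le1$ we split $\mathbb C^m$ into three sets:
\[
\Omega_-=\{R<N-\eps\|F\|_\infty\},\qquad\Omega_0=\{|R-N|\le\eps\|F\|_\infty\},\qquad\Omega_+=\{R>N+\eps\|F\|_\infty\}.
\]

If $\alpha$ has entries at most $m$, let $\PP_\alpha$ be the law of $Z$ weighted by $|p_\alpha(Z)|^2/z_\alpha$. Under $\PP_\alpha$ the $Z_j$ are independent and rotation invariant, and $|Z_j|^2/j$ is a gamma variable of shape $a_j+1$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and suppose that $\tau:=\eps^{3/2}N/m\ge16$. Put $\eta=2\sqrt N\,e^{-\tau/4}$. For every polynomial $f$ in $p_1,\dots,p_m$ with $\|f\|=1$,
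\begin{equation}\label{eq:sandwich}
\E\big[|f|^2\one_{\Omega_-}\big]-\eta\ \le\ \int_{U(N)}|f(U)|^2dU\ \le\ \E\big[|f|^2\one_{\Omega_-\cup\Omega_0}\big]+\eta .
\end{equation}
Consequently, for all $\alpha,\beta$ with entries at most $m$, of any degree,
\begin{equation}\label{eq:mixed}
\frac{\big|M_N(\alpha,\beta)-\E\big[\overline{p_\alpha(Z)}\,p_\beta(Z)\,\one_{R\le N}\big]\big|}{\sqrt{z_\alpha z_\beta}}\le\big(\PP_\alpha(\Omega_0)+\eta\big)^{1/2}\big(\PP_\beta(\Omega_0)+\eta\big)^{1/2}.
\end{equation}
\end{theorem}

If $m=o(N/\log N)$, we may take $\eps=(6m\log N/N)^{2/3}$, which tends to zero, and then $\eta=2/N$. Some boundary layer $\Omega_0$ is unavoidable. For $m=1$ ours has width of order $N^{1/3}(\log N)^{2/3}$, while the true transition has width of order $N^{1/3}$ \cite{BDJ}.

We prove the two halves of \eqref{eq:sandwich} separately. Throughout we use Bernstein's inequality $\|F'\|_\infty\le m\|F\|_\infty$.

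\subsection{Translations}
The closure of the polynomials in $Z$ under $\|\cdot\|$ is the space of square-integrable entire functions. In this space norm convergence implies locally uniform convergence, and the orthogonal projection onto it is
\[
(\mathsf Ph)(p)=\E\Big[h(Z)\exp\sum_jp_j\overline{Z_j}/j\Big]
\]
(see \cite{Ba}). By \eqref{eq:Pi} and approximation, every entire $h$ in finitely many variables satisfies
\begin{equation}\label{eq:contract}
\|h\|_U^2:=\int_{U(N)}|h(U)|^2dU\le\|h\|^2 .
\end{equation}
The formula for $\mathsf P$ shows that translating $\mathsf Ph$ by $v\in\mathbb C^m$ amounts to multiplying $h$ by $\exp\sum_jv_j\overline{Z_j}/j$ before projecting. So for any measurable $\Omega\subseteq\mathbb C^m$, the function $f_\Omega=\mathsf P(\one_\Omega f)$ satisfies
\begin{equation}\label{eq:shift}
\|f_\Omega(p+v)\|^2\le\E\Big[|f|^2\one_\Omega\exp\Big(2\re\sum_j\overline{v_j}Z_j/j\Big)\Big].
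\end{equation}

\subsection{The lower bound}
The set $\Omega_-$ is invariant under $Z_j\mapsto e^{ij\theta}Z_j$. Hence $\one_{\Omega_-}f$ is orthogonal to every $p_\alpha$ with $|\alpha|$ large, and $f_-=f_{\Omega_-}$ is a polynomial. We apply Lemma \ref{lem:one} to it with $s=2\sqrt\eps/m$. For $v=-v(\theta)$, the exponent in \eqref{eq:shift} is $-s\tilde F(\theta)$, where
\[
\tilde F(\theta)=2\re\sum_{j=1}^m\frac{\sinh(js/2)}{js/2}Z_je^{-ij\theta}=\sum_{k\ge0}\frac{(-1)^k(s/2)^{2k}}{(2k+1)!}F^{(2k)}(\theta).
\]
Bernstein's inequality gives $\|\tilde F-F\|_\infty\le(\eps^{-1/2}\sinh\sqrt\eps-1)\|F\|_\infty\le\frac\eps2\|F\|_\infty$. Since $R+\eps\|F\|_\infty\le2\|F\|_\infty$, on $\Omega_-$ we have
\[
-\tilde F(\theta)\le R+\tfrac\eps2\|F\|_\infty\le\big(1-\tfrac\eps4\big)\big(R+\eps\|F\|_\infty\big)\le\big(1-\tfrac\eps4\big)N .
\]
Thus $I_{f_-}(e^s)\le e^{s(1-\eps/4)N}$. Note that $m/\sqrt\eps=\eps N/\tau\le N/16$. By \eqref{eq:markov} and Lemma \ref{lem:one},
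\[
\|(1-\Pi)f_-\|^2\le s^{-1}e^{-s\eps N/4}=\frac m{2\sqrt\eps}\,e^{-\tau/2}\le\eta^2/4 .
\]
Also $\|f-f_-\|\le\|(1-\one_{\Omega_-})f\|$. Therefore $\|(1-\Pi)f\|\le\|(1-\one_{\Omega_-})f\|+\eta/2$. Both norms are at most $1$, so the square of the first exceeds the square of the second by at most $\eta$. By \eqref{eq:Pi}, this is the lower bound in \eqref{eq:sandwich}.

\subsection{The upper bound}\label{sec:upper}
Let $t=\eps/4m^2$. Since the heat kernel $\sum_{j\in\mathbb Z}e^{-tj^2}e^{ij\theta}$ is positive, summing it over the eigenvalues gives
\begin{equation}\label{eq:pos}
N+2\re\sum_{j\ge1}e^{-tj^2}e^{-ij\theta}\Tr(U^j)\ge0\qquad\text{for all $U$ and $\theta$.}
\end{equation}
Let $F^*(\theta)=2\re\sum_{j\le m}e^{-tj^2}Z_je^{-ij\theta}$. This is $F$ averaged over a centred normal shift of variance $2t$, so $\|F^*-F\|_\infty\le t\|F''\|_\infty\le\frac\eps4\|F\|_\infty$.

Take $Q=\lceil5m/\sqrt\eps\,\rceil\le6m/\sqrt\eps$ equally spaced angles $\theta_1,\dots,\theta_Q$. Moving from an extremum of $F$ to the nearest $\theta_k$ changes $F$ by at most
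\begin{equation}\label{eq:grid}
\tfrac12(\pi/Q)^2\|F''\|_\infty\le\tfrac\eps4\|F\|_\infty .
\end{equation}
We can therefore partition $\Omega_+$ into measurable sets $\Omega^1,\dots,\Omega^Q$ such that on $\Omega^k$,
\begin{equation}\label{eq:piece}
N+F^*(\theta_k)\le N-R+\tfrac\eps2\|F\|_\infty\le-\tfrac\eps2\|F\|_\infty\le-\tfrac\eps2N .
\end{equation}

Fix $k$, and let $h=f_{\Omega^k}$, $s>0$ and $v_j=sje^{-tj^2}e^{ij\theta_k}$ for all $j\ge1$. For $n\ge m$, apply \eqref{eq:contract} in $n$ variables and complete the square in the Gaussian density:
\[
\int_{U(N)}|h(U)|^2\exp\Big(2\re\sum_{j\le n}\frac{\overline{v_j}\Tr(U^j)}j\Big)dU\le\Big\|h\exp\sum_{j\le n}\frac{\overline{v_j}p_j}j\Big\|^2=\exp\Big(\sum_{j\le n}\frac{|v_j|^2}j\Big)\|h(p+v)\|^2 .
\]
Let $n\to\infty$. By \eqref{eq:pos}, the limit of the left side is at least $e^{-sN}\|h\|_U^2$. On the right, \eqref{eq:shift} and \eqref{eq:piece} give $\|h(p+v)\|^2\le e^{-s(1+\eps/2)N}\|\one_{\Omega^k}f\|^2$. Moreover $\sum_jje^{-2tj^2}\le\frac1{4t}+\frac1{2\sqrt t}\le2m^2/\eps$. Choosing $s=\eps^2N/8m^2$, we obtain
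\[
\|f_{\Omega^k}\|_U^2\le\exp\Big(-\frac{s\eps N}2+\frac{2s^2m^2}\eps\Big)\|\one_{\Omega^k}f\|^2=e^{-\tau^2/32}\|\one_{\Omega^k}f\|^2 .
\]

Sum over $k$ using the Cauchy--Schwarz inequality. As $Q\le N$ and $\tau\ge16$, we get $\|f_{\Omega_+}\|_U^2\le Qe^{-\tau^2/32}\le\eta^2/4$. Applying \eqref{eq:contract} to $f-f_{\Omega_+}$ now gives $\|f\|_U\le\|\one_{\Omega_-\cup\Omega_0}f\|+\eta/2$. Squaring as before proves the upper bound in \eqref{eq:sandwich}.

\subsection{Mixed averages}
Consider the Hermitian forms
\[
\mathcal T(f,g)=\langle\Pi f,g\rangle-\E\big[f\bar g\,\one_{R\le N}\big],\qquad\mathcal B(f,g)=\E\big[f\bar g\,(\one_{\Omega_0}+\eta)\big].
\]
Since $\Omega_-\subseteq\{R\le N\}\subseteq\Omega_-\cup\Omega_0$, \eqref{eq:sandwich} gives $|\mathcal T(f,f)|\le\mathcal B(f,f)$ for all $f$. The form $\mathcal B$ is positive definite. Diagonalising $\mathcal T$ with respect to it on the span of $f$ and $g$ gives $|\mathcal T(f,g)|^2\le\mathcal B(f,f)\mathcal B(g,g)$. With $f=p_\beta$ and $g=p_\alpha$ this is \eqref{eq:mixed}, and Theorem \ref{thm:main} is proved. \qed

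\section{Limits and negative values of averages with bounded exponents}

For fixed $m$, Theorem \ref{thm:main} identifies the limits of the averages of degree comparable to $N^2$. They are the Fourier coefficients of the indicator function of a subset of the torus.

\begin{theorem}\label{thm:limit}
Fix $m$, numbers $\rho_1,\dots,\rho_m\ge0$, and integers $k_1,\dots,k_m$ with $\sum_jjk_j=0$ and $k_j=0$ whenever $\rho_j=0$. Exclude the case in which exactly one $\rho_j$ is non-zero and it equals $\frac12$. Let $\alpha,\beta$ have entries at most $m$, with $ja_j/N^2\to\rho_j^2$ and $b_j=a_j+k_j$. Then, as $N\to\infty$,
\begin{equation}\label{eq:limit}
\frac{M_N(\alpha,\beta)}{\sqrt{z_\alpha z_\beta}}\longrightarrow\int_{[0,2\pi]^m}e^{ik\cdot\varphi}\ \one\Big\{1+2\sum_{j=1}^m\rho_j\cos(\varphi_j-j\theta)\ge0\text{ for all }\theta\Big\}\frac{d\varphi}{(2\pi)^m}.
\end{equation}
\end{theorem}

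\begin{proof}
Write $R_\rho(\varphi)=R(\rho_1e^{i\varphi_1},\dots,\rho_me^{i\varphi_m})$. We first check that $\{R_\rho=1\}$ has measure zero. If at most one $\rho_j$ is non-zero, then $R_\rho$ is the constant $2\sum\rho_j\ne1$.

Otherwise let $\rho_j,\rho_l>0$ with $j\ne l$. As $R_\rho$ is Lipschitz, its gradient exists and vanishes at almost every point of the level set. At such a point let $\theta$ attain the minimum defining $R_\rho$. The non-negative function $\varphi\mapsto R_\rho(\varphi)+2\sum_n\rho_n\cos(\varphi_n-n\theta)$ vanishes there, so $\sin(\varphi_j-j\theta)=\sin(\varphi_l-l\theta)=0$. Thus $l\varphi_j-j\varphi_l\in\pi\mathbb Z$, which defines a null set.

Under $\PP_\alpha$ and under $\PP_\beta$, the vector $Z/N$ tends in law to $(\rho_je^{i\varphi_j})_j$ with $\varphi$ uniform. So with $\eps=N^{-1/3}$, the right side of \eqref{eq:mixed} tends to zero. The Gaussian term in \eqref{eq:mixed} equals
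\[
\prod_jj^{(a_j+b_j)/2}\,\Gamma\big(\tfrac{a_j+b_j}2+1\big)\cdot\E'\big[e^{ik\cdot\arg Z}\one_{R\le N}\big],
\]
where $\E'$ refers to the law defined like $\PP_\alpha$ with shapes $\frac12(a_j+b_j)+1$. The product is asymptotic to $\sqrt{z_\alpha z_\beta}$, and $Z/N$ has the same limit under this law as before. This gives \eqref{eq:limit}.
\end{proof}

The maximum of $R_\rho$ is $2\sum_j\rho_j$. So for $\alpha=\beta$ the limit \eqref{eq:limit} is $1$ precisely when $2\sum_j\rho_j\le1$. It is therefore $2\sum_j\sqrt{ja_j}$, rather than the degree $\sum_jja_j$, that should be compared with $N$.

For $k\ne0$, where \eqref{eq:DS} predicts zero, the limit is $-(2\pi)^{-m}\int_{R_\rho>1}\cos(k\cdot\varphi)\,d\varphi$. The maximum of $R_\rho$ is attained only where, for some $\theta$, we have $\varphi_j\equiv\pi+j\theta$ for all $j$ with $\rho_j>0$. At these points $\cos(k\cdot\varphi)=(-1)^{K+L}$. Hence, as $\rho$ moves along a fixed ray just past $2\sum\rho_j=1$, the limit becomes non-zero with sign $(-1)^{K+L+1}$. For example, it is negative for $k=(3,0,-1)$. This is a high-degree counterpart of the negative averages with one $U^\dagger$ and three $U$'s in \cite[Section 5]{B+}.

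\section{The range of the Diaconis--Shahshahani formula}

We measure the failure of \eqref{eq:DS} by
\[
\Delta_N(m,D)=\max_{\alpha,\beta}\frac{|M_N(\alpha,\beta)-\delta_{\mathbf{ab}}z_\alpha|}{\sqrt{z_\alpha z_\beta}},
\]
where the maximum is over lists with entries at most $m$ and $|\alpha|,|\beta|\le D$. By \eqref{eq:Pi} the numerator is $|\langle(1-\Pi)p_\beta,(1-\Pi)p_\alpha\rangle|$. The maximum is therefore attained on the diagonal:
\[
\Delta_N(m,D)=\max_\alpha\delta_N(\alpha),\qquad\delta_N(\alpha)=\frac{\|(1-\Pi)p_\alpha\|^2}{z_\alpha}=1-\frac{M_N(\alpha,\alpha)}{z_\alpha}\in[0,1].
\]

\begin{theorem}\label{thm:range}
Let $N\to\infty$, and let $c>0$ be constant.
\begin{enumerate}
\item[(i)] Let $m$ be fixed and $D\sim cN^2/m$. Then $\Delta_N(m,D)\to0$ if $c<\frac14$, and $\liminf\Delta_N(m,D)>0$ if $c>\frac14$.
\item[(ii)] Let $m\to\infty$ with $m=o(N/\log N)$, and let $D\sim cN^2/\log m$. Then $\Delta_N(m,D)\to0$ if $c<\frac14$, and $\Delta_N(m,D)\to1$ if $c>\frac14$.
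\item[(iii)] Let $m=\lfloor\kappa N\rfloor$ with $0<\kappa\le1$ fixed. Put $r=\lceil1/\kappa\rceil$ and
\[
\gamma=2-\frac2{2r+1}\quad\text{if $1/\kappa$ is an integer},\qquad\gamma=2-\frac1r\quad\text{otherwise.}
\]
Then $\Delta_N(m,D)\to0$ if $D/N^\gamma\to0$, and $\Delta_N(m,D)\to1$ if $D/N^\gamma\to\infty$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:DS} holds asymptotically for all exponents up to $N$ when $D=o(N^{4/3})$, and $4/3$ cannot be increased. No such extension exists for $\kappa>1$, since a single trace has $\delta_N((m))=1-N/m$ for $m\ge N$.

We do not find the exact threshold when $m$ is $o(N)$ but not $o(N/\log N)$. There, monotonicity in $m$ together with (i) and (iii) shows only that it is $N^{2-o(1)}$.

\subsection{Bounded exponents}
Any sequence of admissible $\alpha$ has a subsequence along which $ja_j/N^2\to\rho_j^2$ with $\sum\rho_j^2\le c/m$. By the Cauchy--Schwarz inequality, $2\sum\rho_j\le2\sqrt c$. So if $c<\frac14$, Theorem \ref{thm:limit} gives $\delta_N(\alpha)\to0$ along that subsequence. If $c>\frac14$, take all $\rho_j$ equal to a number strictly between $1/2m$ and $\sqrt c/m$. Then $2\sum\rho_j>1$, and the limit \eqref{eq:limit} with $k=0$ is less than $1$. This proves (i).

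\subsection{Growing exponents}
Here $\eps$ is a small constant, so $\eta\to0$. Suppose that the $Z_j$ are independent and rotation invariant, with $\E e^{2u\re Z_j}\le e^{u^2V_j}$ for real $u$, and that $\sum_jV_j\le V$. Then $\E e^{uF(\theta)}\le e^{u^2V}$. Markov's inequality at the $Q$ angles of Section \ref{sec:upper}, together with \eqref{eq:grid}, gives
\begin{equation}\label{eq:tail}
\PP\big(\|F\|_\infty\ge y\big)\le\frac{12m}{\sqrt\eps}\exp\Big(-\frac{(1-\eps/4)^2y^2}{4V}\Big).
\end{equation}

Let $c<\frac14$. Under $\PP_\alpha$,
\[
\E e^{2u\re Z_j}=\sum_{k\ge0}\frac{(ju^2)^k(a_j+1)\cdots(a_j+k)}{k!^2}\le e^{u^2j(a_j+1)},
\]
so we may take $V=D+m^2\sim cN^2/\log m$. For $y=N/(1+\eps)$ and $\eps$ small enough, \eqref{eq:tail} tends to zero uniformly in $\alpha$. As $\{\|F\|_\infty<y\}\subseteq\Omega_-$, \eqref{eq:sandwich} shows that $\Delta_N\to0$.

Let $c>c'>\frac14$ and put $V=c'N^2/\log m$, so that $V\ge m^2$ for large $N$. We choose $\alpha$ at random, taking $a_1,\dots,a_m$ to be independent geometric variables on $\{0,1,\dots\}$ with $\E(a_j+1)=V/mj$. Then $|\alpha|$ has mean at most $V$ and variance at most $V^2/m$. Hence $|\alpha|\le D$ with probability tending to $1$.

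A geometric sum of exponential variables is exponential. So under the average of the laws $\PP_\alpha$, the $Z_j$ are independent complex Gaussians with $\E|Z_j|^2=V/m$. The values of $F$ at $2m+1$ equally spaced angles then have variance $2V$ and covariance $-V/m$. They are thus distributed as $\sqrt{(2m+1)V/m}\,(Y_k-\bar Y)$, where the $Y_k$ are independent standard normals with average $\bar Y$.

With probability tending to $1$, it follows that $R\ge(2-o(1))\sqrt{V\log m}=(2-o(1))\sqrt{c'}N$, while $\|F\|_\infty\le4\sqrt{c'}N$ by \eqref{eq:tail}. If $(2-4\eps)\sqrt{c'}>1$, these events imply $\Omega_+$ for large $N$. By \eqref{eq:sandwich}, the mean of $M_N(\alpha,\alpha)/z_\alpha$ over $\alpha$ tends to zero. So there are $\alpha$ with $|\alpha|\le D$ and $\delta_N(\alpha)\to1$, which proves (ii).

\subsection{Exponents comparable to $N$: the upper bound}
We show that if $\alpha$ has entries at most $m\le\kappa N$ and $1\le|\alpha|\le D\le N^2$, then
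\begin{equation}\label{eq:macro}
\delta_N(\alpha)\le C_\kappa\Big(\frac D{N^2}\Big)^r\Big(\sqrt D+(rm-N)_+\Big).
\end{equation}
The last bracket is $\sqrt D$ if $1/\kappa$ is an integer, and $O(N)$ otherwise. So \eqref{eq:macro} gives the first half of (iii).

Write $g_\alpha=g_{p_\alpha}/z_\alpha$ and $I_\alpha=I_{p_\alpha}/z_\alpha$. Expanding $(p_j-v_j)^{a_j}$ in orthogonal monomials gives
\begin{equation}\label{eq:laguerre}
I_\alpha(q)=\prod_j\sum_{k=0}^{a_j}\binom{a_j}k\frac1{k!}\Big(\frac{\sigma_j^2}j\Big)^k,\qquad\sigma_j^2=q^j-2+q^{-j}.
\end{equation}
Let $\mathcal I=\{i:\alpha_i>\sqrt D\}$, and let $\alpha^\flat$ be the list of the remaining entries. For $s=D^{-1/2}$ and $j\le\sqrt D$ we have $\sigma_j\le2\sinh(\frac12)js$. Hence $I_{\alpha^\flat}(e^s)\le\exp(4\sinh^2\frac12)<3$. Lemma \ref{lem:one} and the inequality $d_n\le d_0+(-n)_+$ now give
\begin{equation}\label{eq:small}
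g_{\alpha^\flat}(n)\le3\sqrt D\,e^{-n/\sqrt D},\qquad g_{\alpha^\flat}(n)\le3\sqrt D+(-n)_+ .
\end{equation}

By \eqref{eq:laguerre}, $I_\alpha/I_{\alpha^\flat}$ is a sum over $Y\subseteq\mathcal I$ of the Laurent polynomials $\prod_{i\in Y}\sigma_{\alpha_i}^2/\alpha_i$, with weights in $(0,1]$. Each of these has degree $\alpha_Y=\sum_{i\in Y}\alpha_i$, and the absolute values of its coefficients sum to at most $\prod_{i\in Y}4/\alpha_i$. The function $g_{\alpha^\flat}$ is non-negative and non-increasing. Comparing coefficients of $q^N$ in Lemma \ref{lem:one} and using \eqref{eq:markov}, we find
\begin{equation}\label{eq:peel}
\delta_N(\alpha)\le g_\alpha(N)\le\sum_{Y\subseteq\mathcal I}g_{\alpha^\flat}(N-\alpha_Y)\prod_{i\in Y}\frac4{\alpha_i}.
\end{equation}
To estimate this we use
\[
\sum_{\alpha_i>y}\frac4{\alpha_i}\le\frac{4D}{y^2},\qquad\sum_{i\in\mathcal I}\frac4{\alpha_i}\le4,\qquad\sum_{i\in\mathcal I}\alpha_i\cdot\frac4{\alpha_i}\le4\sqrt D .
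\]

Let $\nu=\frac12(1-(r-1)\kappa)>0$. By the first bound in \eqref{eq:small}, the sets $Y$ with $\alpha_Y\le(1-\nu)N$ contribute at most $3e^4\sqrt D\,e^{-\nu N/\sqrt D}$ to \eqref{eq:peel}. This is $O_\kappa\big(\sqrt D\,(D/N^2)^r\big)$.

Now let $\alpha_Y>(1-\nu)N$ and $|Y|=k$. Any $r-1$ entries sum to at most $(1-2\nu)N$. So $k\ge r$, and the $r$ largest entries in $Y$ all exceed $\nu N/k$. By the second bound in \eqref{eq:small}, $g_{\alpha^\flat}(N-\alpha_Y)$ is at most $3\sqrt D+(rm-N)_+$ plus the sum of the other $k-r$ entries. Summing separately over the $r$ largest entries and over the others, these $Y$ contribute at most
\[
\sum_{k\ge r}\Big(\frac{4k^2D}{\nu^2N^2}\Big)^r\frac{4^{k-r}}{(k-r)!}\Big((3+k-r)\sqrt D+(rm-N)_+\Big).
\]
This proves \eqref{eq:macro}.

\subsection{Exponents comparable to $N$: sharpness}
Let $D/N^\gamma\to\infty$. Since $\Delta_N$ is non-decreasing in $D$, we may assume that $D=o(N^2)$.

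We use the abacus of \cite[Section 2.7]{JK}; for the empty core, this is the combinatorial form of Rains's description of the spectrum of $U^m$ \cite{Ra03}. Place beads at the integers $\lambda_i-i+N$ ($i\ge1$), and call the residue classes modulo $m$ runners. Then $\lambda$ has at most $N$ rows exactly when every negative integer carries a bead. Sliding the beads down their runners to close all gaps gives the $m$-core of $\lambda$. The displacements of the beads on runner $b$ form a partition $\lambda^{(b)}$. For an $m$-core $\mu$, the Murnaghan--Nakayama rule gives
\begin{equation}\label{eq:core}
p_m^ks_\mu=\sum_\lambda\pm\,k!\prod_{b\bmod m}\frac{\dim\lambda^{(b)}}{|\lambda^{(b)}|!}\ s_\lambda .
\end{equation}
The sum is over $\lambda$ with core $\mu$ and $\sum_b|\lambda^{(b)}|=k$, and $\dim$ counts standard tableaux.

Divided by $m^kk!$, the squared coefficients in \eqref{eq:core} form a probability distribution. To sample it, throw $k$ balls uniformly onto the $m$ runners. Then on a runner with $n$ balls choose $\lambda^{(b)}\vdash n$ with probability $(\dim\lambda^{(b)})^2/n!$, independently of the other runners.

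Suppose that $\mu$ has at most $N$ rows, and fix $d$ runners that are \emph{short}, meaning that they carry fewer than $r$ non-negative beads. If a short runner receives exactly $r$ balls, then with probability $1/r!$ its partition is a column of length $r$. In that case a negative position is vacated. So if $X$ of the $d$ runners receive exactly $r$ balls,
\[
\|\Pi(p_m^ks_\mu)\|^2\le m^kk!\ \E\,(1-1/r!)^X,
\]
with the convention $0^0=1$. If $k=o(m)$ and $d(k/m)^r\to\infty$, then $k,d\to\infty$, and
\[
\E X=d\binom kr\frac{(1-1/m)^{k-r}}{m^r}\to\infty,\qquad\E X(X-1)=d(d-1)\binom kr\binom{k-r}r\frac{(1-2/m)^{k-2r}}{m^{2r}}\sim(\E X)^2 .
\]
Thus $X\to\infty$ in probability, and uniformly in such $\mu$,
\begin{equation}\label{eq:balls}
\|\Pi(p_m^ks_\mu)\|^2=o(m^kk!).
\end{equation}

Suppose first that $1/\kappa$ is not an integer. The empty partition has $d=rm-N\asymp N$ short runners. Let $\alpha$ consist of $k=\lfloor D/m\rfloor$ entries equal to $m$. Then $d(k/m)^r\asymp N(D/N^2)^r\to\infty$, and \eqref{eq:balls} gives $\delta_N(\alpha)\to1$.

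Suppose now that $\kappa=1/r$. The empty partition then has no short runners: each runner has $r$ non-negative beads, except for $N-rm<r$ runners that have $r+1$. We create short runners with powers of $\Tr U$. Take $p_\alpha=p_1^ap_m^k$ with $a=\lfloor D/2\rfloor$ and $k=\lfloor D/2m\rfloor$, so that $z_\alpha=a!\,m^kk!$. Write
\[
p_1^a=\sum_{\mu\vdash a}(\dim\mu)s_\mu=f_1+f_2,
\]
where $f_1$ collects the terms with $\mu_1,\mu_1'\le3\sqrt a$.

By the Robinson--Schensted correspondence, $\|f_2\|^2/a!$ is the probability that a random permutation of $a$ letters has a monotone subsequence of length $n=\lfloor3\sqrt a\rfloor+1$. This is at most $2\binom an/n!\le2(e/3)^{2n}\le2e^{-\sqrt a/2}$. Multiplication by $p_m^k$ keeps monomials orthogonal. It multiplies the squared norm of a monomial with $j\le a/m$ factors $p_m$ by $m^kk!\binom{j+k}k\le m^kk!\,2^{D/m}$. Since $D/m=o(\sqrt a)$, we get $\|p_m^kf_2\|^2=o(z_\alpha)$.

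Each $\mu$ in $f_1$ has at most $N$ rows and all its hook lengths are below $6\sqrt a=o(m)$, so it is an $m$-core. Its diagonal has at least $\sqrt a/6$ boxes. Its beads arise from those of the empty partition by moving one bead for each diagonal box, from $[N-3\sqrt a,N)$ to $[N,N+3\sqrt a)$. All these positions lie on different runners, so $\mu$ has at least $d=\lfloor\sqrt a/6\rfloor-r$ short runners.

As $d(k/m)^r\asymp\sqrt D\,(D/N^2)^r\to\infty$, \eqref{eq:balls} applies. Different cores give disjoint sets of $\lambda$ in \eqref{eq:core}, and $\sum_\mu(\dim\mu)^2=a!$. Hence $\|\Pi(p_m^kf_1)\|^2=o(z_\alpha)$. Together with the bound for $f_2$, this gives $\delta_N(\alpha)\to1$ and completes the proof of Theorem \ref{thm:range}. \qed

\begin{thebibliography}{99}

\bibitem{Ah} O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, \emph{The Hagedorn/deconfinement phase transition in weakly coupled large $N$ gauge theories}, Adv. Theor. Math. Phys. 8 (2004), 603--696.

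\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, \emph{On the distribution of the length of the longest increasing subsequence of random permutations}, J. Amer. Math. Soc. 12 (1999), 1119--1178.

\bibitem{Ba} V. Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. 14 (1961), 187--214.

\bibitem{BC} E. Basor and B. Conrey, \emph{Factoring determinants and applications to number theory}, arXiv:2306.13635.

\bibitem{B+} A. Bendel, R. Cahill, J.B. Conrey, G. Harrison Barraclough, A. Irfan, N.C. Snaith and L. Tyulenev, \emph{Averages of traces and ratios of characteristic polynomials of random unitary matrices}, arXiv:2610.32236.

\bibitem{Bo} A. Borodin, \emph{Longest increasing subsequences of random colored permutations}, Electron. J. Combin. 6 (1999), R13.

\bibitem{BO} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory 37 (2000), 386--396.

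\bibitem{CS} J.B. Conrey and N.C. Snaith, \emph{Correlations of eigenvalues and Riemann zeros}, Commun. Number Theory Phys. 2 (2008), 477--536.

\bibitem{DE} P. Diaconis and S.N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. 353 (2001), 2615--2633.

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994), 49--62.

\bibitem{GW} D.J. Gross and E. Witten, \emph{Possible third-order phase transition in the large-$N$ lattice gauge theory}, Phys. Rev. D 21 (1980), 446--453.

\bibitem{Ir} A. Irfan, \emph{On trace averages and sharp asymptotics for powers of Haar-unitary matrices}, arXiv:2610.32570.

\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Jo} K. Johansson, \emph{On random matrices from the compact classical groups}, Ann. of Math. 145 (1997), 519--545.

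\bibitem{JL} K. Johansson and G. Lambert, \emph{Multivariate normal approximation for traces of random unitary matrices}, Ann. Probab. 49 (2021); arXiv:2002.01879.

\bibitem{LS} B.F. Logan and L.A. Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. 26 (1977), 206--222.

\bibitem{Mac} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ok} A. Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. (N.S.) 7 (2001), 57--81.

\bibitem{Ra98} E.M. Rains, \emph{Increasing subsequences and the classical groups}, Electron. J. Combin. 5 (1998), R12.

\bibitem{Ra03} E.M. Rains, \emph{Images of eigenvalue distributions under power maps}, Probab. Theory Related Fields 125 (2003), 522--538.

\bibitem{So} A. Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000), 1353--1370.

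\bibitem{SW} A. Soshnikov and C. Wu, \emph{A note on cumulant technique in random matrix theory}, Entropy 25 (2023), 725.

\bibitem{VK} A.M. Vershik and S.V. Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux}, Soviet Math. Dokl. 18 (1977), 527--531.

\end{thebibliography}

\end{document}
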